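\documentclass[12pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,unicode}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Bra}[1]{\left\langle #1 \right\rangle}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\set}[1]{\left\lbrace #1 \right\rbrace}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\DeclareMathOperator{\divergence}{div}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathds{R}}
\newcommand{\one}{\mathds{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the low-diffusivity asymptotics of leakage from material sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Schilling, Karrasch and Junge (2021) showed that a time-dependent diffusion
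process with small diffusivity $\eps$, started from the indicator function of a
smooth set $S$, carries the mass
$\sqrt{\eps/\pi}\int_{\partial S}\dd\overline A+o(\sqrt\eps)$ out of $S$ in unit
time. Here $\dd\overline A$ is the area form of the \emph{geometry of mixing}.
We prove their theorem by comparing the solution with one explicit
error-function profile. The only estimate for the equation that enters is the
$L^2$ energy inequality. The proof uses no stochastic analysis, heat kernel or
maximum principle, and it does not assume the time-independent case. The same
argument in $L^1$ improves the remainder to $O(\eps)$.
\end{abstract}

\section{Motivation}

A passive scalar $u$ that is stirred by a volume-preserving velocity field $V$
and diffuses weakly obeys
\[
\partial_t u=-\divergence(uV)+\eps\Delta u\,.
\]
In coordinates that move with the flow, the advection term disappears and the
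equation becomes $\partial_t u=\eps\Delta_t u$, where $\Delta_t$ is the Laplace
operator of a time-dependent metric. A \emph{material set} is then a fixed set
$S$. If the scalar initially fills $S$, how much of it lies outside $S$ at time
$1$? Schilling, Karrasch and Junge \cite{SKJ} found that, to leading order, the
answer is $\sqrt{\eps/\pi}$ times the area of $\partial S$ in a time-averaged
geometry.

For a time-independent metric, this is a statement about short-time \emph{heat
content}. It was proved in $\R^n$ from the explicit heat kernel \cite{MPPP}, and
on manifolds by pseudodifferential calculus \cite{BG}, by geometrical optics for
the wave equation \cite{Schilling}, and by Duhamel's principle together with heat
kernel asymptotics \cite{ARR}. The only earlier proof of the time-dependent
result that we know of is the one in \cite{SKJ}. It takes the time-independent
result as an input. The reduction to that result represents both evolutions on
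$\R^n$ by stochastic differential equations, approximates these by conditionally
Gaussian processes, and passes to manifolds through two localization lemmas and
a partition of unity.

Here we instead write down an approximate solution on the whole manifold and
insert it into the equation. The ideas behind this are classical. Diffusion
across a stretched material surface element reduces to the one-dimensional heat
equation in a rescaled time; this is the transformation of Ranz \cite{Ranz}, see
also \cite{MV}. Justifying a layer ansatz by a stability estimate is the standard
method of singular perturbation theory \cite{VL}. Error-function interior layers
appear in \cite{AM,GO} for advection-diffusion in one dimension, and layers
around a transported hypersurface in \cite{Sueur} for vortex patches. For
\emph{smooth} initial data, the present equation was treated by means of an
approximate solution in \cite{KS}, following \cite{Krol}. What we add is a global
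choice of the layer variable for which the residual is given by a one-line
identity, and the observation that the energy inequality then suffices for the
full theorem of \cite{SKJ}.

\section{Mathematical setting}

We work under the hypotheses of \cite{SKJ}. Thus $M$ is a smooth compact manifold
whose boundary is smooth or empty, and $\omega$ is a volume form, which we also
regard as a measure. The Riemannian metrics $g_t$ depend smoothly on $t\in[0,1]$.
We write $g_t^{-1}$ both for the dual metric and for the associated map
$T^*M\to TM$, and set
\[
\abs{\xi}_t^2\coloneqq g_t^{-1}(\xi,\xi)\,,\qquad
\Delta_t f\coloneqq\divergence_\omega\left(g_t^{-1}\dd f\right),\qquad
\mathcal L^\eps\coloneqq\partial_t-\eps\Delta_t\,.
\]
The inner product and norm of $L^2(M,\omega)$ are $\Bra{\cdot,\cdot}_0$ and
$\norm{\cdot}_0$. For $u_0\in L^2(M,\omega)$ and $\eps>0$, let
$P_t^\eps u_0\coloneqq u(t,\cdot)$, where
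\begin{equation}\label{eq:heat}
\mathcal L^\eps u=0\,,\qquad u(0,\cdot)=u_0\,.
\end{equation}
If $\partial M\neq\varnothing$, we impose either the homogeneous Dirichlet
condition or the homogeneous Neumann condition for $g_t$. Solutions are
understood in the usual weak sense, which is recalled in
Appendix~\ref{sec:parabolic}.

\section{The geometry of mixing}

Averaging the dual metrics defines a metric $\overline g$ by
\[
\overline g^{-1}\coloneqq\int_0^1 g_t^{-1}\,\dd t\,.
\]
The weighted manifold $(M,\overline g,\omega)$ is the \emph{geometry of mixing}
of Karrasch and Keller \cite{KK}. It equips the boundary of a smooth set $S$ with
the area form $\dd\overline A\coloneqq\omega(\nu,\cdot)$, where $\nu$ is the outer
unit normal with respect to $\overline g$. The following is the main theorem of
\cite{SKJ}. We prove it in Section~\ref{sec:proof}.

\begin{theorem}[Schilling, Karrasch and Junge]\label{thm:main}
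Suppose that $S\subset M\setminus\partial M$ is a compact submanifold of full
dimension with smooth boundary, and write $S^c\coloneqq M\setminus S$. For each of
the boundary conditions above,
\begin{equation}\label{eq:main}
\Bra{P_1^\eps\one_S,\one_{S^c}}_0
=\sqrt{\frac{\eps}{\pi}}\int_{\partial S}\dd\overline A+o(\sqrt\eps)\,,
\qquad\eps\to0\,.
\end{equation}
\end{theorem}

\section{Averaging and Lagrangian coherent sets}

Let $\overline P_t^\eps$ be the solution operator obtained when every $g_t$ is
replaced by $\overline g$. Its generator is $\eps$ times Froyland's \emph{dynamic
Laplacian} \cite{Froyland}. On smooth data supported away from $\partial M$, the
operators $P_1^\eps$ and $\overline P_1^\eps$ agree up to $O(\eps^2)$ \cite{KS}.
Whether an estimate of this kind holds for $\one_S$ is left open in
\cite[Sect.~3]{SKJ}. Our proof gives one as a by-product; see
Appendix~\ref{sec:remainder}. It is not needed for Theorem~\ref{thm:main}.

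\begin{proposition}\label{prop:remainder}
In the situation of Theorem~\ref{thm:main}, the remainder in \eqref{eq:main} is
$O(\eps)$, and
\[
\norm{P_1^\eps\one_S-\overline P_1^\eps\one_S}_{L^1(M,\omega)}=O(\eps)\,,
\qquad\eps\to0\,.
\]
\end{proposition}

If the boundary is empty or of Neumann type, then $P_1^\eps$ preserves constants
and total mass. For $0<\omega(S)<\omega(M)$, the Lagrangian coherence ratio of
\cite[Sect.~4]{SKJ} therefore satisfies
\begin{multline*}
\frac{\Bra{P_1^\eps\one_S,\one_S}_0}{\omega(S)}
+\frac{\Bra{P_1^\eps\one_{S^c},\one_{S^c}}_0}{\omega(S^c)}\\
=2-\sqrt{\frac\eps\pi}\left(\frac1{\omega(S)}+\frac1{\omega(S^c)}\right)
\int_{\partial S}\dd\overline A+O(\eps)\,.
\end{multline*}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Overview}

Let
\[
G(s)\coloneqq\frac{e^{-s^2/4}}{\sqrt{4\pi}}\,,\qquad
F(s)\coloneqq\int_s^\infty G(\sigma)\,\dd\sigma\,,
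\]
so that $F$ decreases from $1$ to $0$, $F'=-G$ and $F''(s)=\frac s2G(s)$. On the
real line, the equation $\partial_tu=\eps q(t)\partial_x^2u$ with initial value
$\one_{\set{x\le0}}$ is solved by $F\bigl(x/\sqrt{\eps t\,m(t)}\bigr)$, where
$m(t)$ is the mean of $q$ over $[0,t]$. We use the same formula on $M$, with a
defining function of $S$ in place of $x$. Step~1 computes its residual, Step~2
shows that it is within $o(\sqrt\eps)$ of the solution, and Step~3 integrates it
over $S^c$.

Below, $C$ and $\kappa$ are positive constants independent of $\eps$, $t$ and
$x$. The differential $\dd$ of a function acts on the space variable only.

\subsection{Step 1: An approximate solution}

Fix $\varphi\in C^\infty(M)$ that is negative in the interior of $S$, positive on
$S^c$, equal to $1$ near $\partial M$, and has $\dd\varphi\ne0$ on
$\partial S=\set{\varphi=0}$. To obtain such a function, take the transverse
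coordinate in a thin tubular neighborhood of $\partial S$ and level it off at
$\pm1$. On $[0,1]\times M$, define
\[
q\coloneqq\abs{\dd\varphi}_t^2+\varphi^2\,,\qquad
m(t,x)\coloneqq\int_0^1q(st,x)\,\dd s\,,\qquad
r\coloneqq\frac{\varphi}{\sqrt m}\,.
\]
The term $\varphi^2$ makes $q$, and hence $m$, positive everywhere. All three
functions are thus smooth on the compact set $[0,1]\times M$, including at $t=0$,
and none depends on $\eps$. For $t>0$, put
\[
z\coloneqq\frac{r}{\sqrt{\eps t}}=\frac{\varphi}{\sqrt{\eps t m}}\,.
\]

\begin{lemma}\label{lem:residual}
On $(0,1]\times M$ we have
$\abs{\mathcal L^\eps F(z)}\le C\sqrt{\eps/t}\;e^{-\kappa\varphi^2/\eps}$.
\end{lemma}

\begin{proof}
Since $tm=\int_0^tq(s,\cdot)\,\dd s$, we have
$\partial_tz=-\frac{z}{2t}\frac qm$. The chain rule
$\Delta_tF(z)=F''(z)\abs{\dd z}_t^2+F'(z)\Delta_tz$ then gives
\[
\mathcal L^\eps F(z)
=G(z)\left[\frac{z}{2t}\left(\frac qm-\abs{\dd r}_t^2\right)
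+\sqrt{\frac\eps t}\,\Delta_tr\right].
\]
Differentiating $\varphi=r\sqrt m$ yields $\dd\varphi=\sqrt m\,(\dd r+r\theta)$
with $\theta\coloneqq\dd m/(2m)$. Hence
\[
\frac qm-\abs{\dd r}_t^2
=\abs{\dd r+r\theta}_t^2+r^2-\abs{\dd r}_t^2=2rb\,,
\]
where $b\coloneqq g_t^{-1}(\dd r,\theta)+\frac r2\bigl(1+\abs\theta_t^2\bigr)$.
Substituting $r=\sqrt{\eps t}\,z$ in the factor $2r$, we arrive at
\begin{equation}\label{eq:residual}
\mathcal L^\eps F(z)=\sqrt{\frac\eps t}\;G(z)\left(bz^2+\Delta_tr\right).
\end{equation}
The functions $b$ and $\Delta_tr$ are independent of $\eps$ and continuous on
$[0,1]\times M$, so they are bounded. The claim follows from
$(1+z^2)G(z)\le Ce^{-z^2/8}$ and $z^2\ge\varphi^2/(\eps\max m)$.
\end{proof}

\subsection{Step 2: Comparison with the solution}

We use the energy inequality in the following form. Its standard proof is
included in Appendix~\ref{sec:parabolic}.

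\begin{lemma}\label{lem:energy}
Let $v\in C^\infty((0,1]\times M)$ vanish on a fixed neighborhood of $\partial M$,
and suppose that $v(t,\cdot)\to u_0$ in $L^2(M,\omega)$ as $t\to0$. Then
\[
\norm{v(1,\cdot)-P_1^\eps u_0}_0
\le\int_0^1\norm{\mathcal L^\eps v(t,\cdot)}_0\dd t\,.
\]
\end{lemma}

\begin{proposition}\label{prop:profile}
With $\overline r\coloneqq r(1,\cdot)$,
\[
\norm{P_1^\eps\one_S-F\left(\overline r/\sqrt\eps\right)}_0=o(\sqrt\eps)\,,
\qquad\eps\to0\,.
\]
\end{proposition}

\begin{proof}
Let $c(t)\coloneqq F(1/\sqrt{\eps t})$ and $v\coloneqq F(z)-c(t)$. The function $c$
increases from $c(0+)=0$ to $c(1)\le e^{-1/(4\eps)}$, so
$\int_0^1\abs{c'}\dd t=c(1)$. Near $\partial M$ we have $\varphi=q=m=r=1$, and
therefore $v=0$. As $t\to0$, $z$ tends to $-\infty$ in the interior of $S$ and to
$+\infty$ on $S^c$. Since $\partial S$ is a null set, $v(t,\cdot)\to\one_S$ in
$L^2(M,\omega)$ by dominated convergence. Lemmas~\ref{lem:energy}
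and~\ref{lem:residual}, together with $\int_0^1t^{-1/2}\,\dd t=2$, now give
\begin{equation}\label{eq:error}
\norm{P_1^\eps\one_S-F\left(\overline r/\sqrt\eps\right)}_0
\le2C\sqrt\eps\,\bigl\lVert e^{-\kappa\varphi^2/\eps}\bigr\rVert_0
+2c(1)\norm{\one_M}_0\,.
\end{equation}
The last term is exponentially small. As $\varphi\neq0$ almost everywhere,
$\lVert e^{-\kappa\varphi^2/\eps}\rVert_0\to0$, again by dominated convergence.
\end{proof}

\subsection{Step 3: The leakage of the approximate solution}

The geometry of mixing enters at $t=1$. By the definition of $\overline g$,
\begin{equation}\label{eq:rbar}
m(1,\cdot)=\abs{\dd\varphi}_{\overline g}^2+\varphi^2\,,
\qquad\text{so}\qquad
\overline r=\frac{\varphi}{\sqrt{\abs{\dd\varphi}_{\overline g}^2+\varphi^2}}\,.
\end{equation}
Thus $S^c=\set{\overline r>0}$, and on $\partial S=\set{\overline r=0}$ we have
$\dd\overline r=\dd\varphi/\abs{\dd\varphi}_{\overline g}$, whence
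$\dd\overline r(\nu)=1$. By compactness, for small $\delta>0$ the set
$\set{0\le\overline r\le\delta}$ is a collar $[0,\delta]\times\partial S$ with first
coordinate $\overline r$. On this collar,
$\omega=J\,\dd\overline r\wedge\dd\overline A$ for a smooth function $J$. Inserting
$\nu$ and restricting to $\partial S$ shows that $J=1$ there. Consequently,
\[
\omega\left(\set{0<\overline r<s}\right)
=s\int_{\partial S}\dd\overline A+O(s^2)
\]
for $0\le s\le\delta$. Because $\omega(M)$ is finite, this estimate holds uniformly
for all $s\ge0$. By Fubini's theorem and
$\int_0^\infty sG(s)\,\dd s=2G(0)=1/\sqrt\pi$,
\begin{equation}\label{eq:content}
\begin{split}
\Bra{F\left(\overline r/\sqrt\eps\right),\one_{S^c}}_0
&=\int_0^\infty G(s)\,\omega\left(\set{0<\overline r<\sqrt\eps\,s}\right)\dd s\\
&=\sqrt{\frac\eps\pi}\int_{\partial S}\dd\overline A+O(\eps)\,.
\end{split}
\end{equation}
(A similar Gaussian average concludes the argument in \cite[Sect.~2]{Schilling}.)
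By Proposition~\ref{prop:profile} and the Cauchy--Schwarz inequality, the left
hand side of \eqref{eq:content} differs from $\Bra{P_1^\eps\one_S,\one_{S^c}}_0$ by
$o(\sqrt\eps)$. This proves Theorem~\ref{thm:main}.\qed

\appendix

\section{Parabolic PDEs}\label{sec:parabolic}

Let $H\coloneqq H_0^1(M)$ in the Dirichlet case and $H\coloneqq H^1(M)$ otherwise,
so that $H\subset L^2(M,\omega)\subset H'$. For a compact interval $I$, let $W(I)$
be the space of those $u\in L^2(I;H)$ with $\partial_tu\in L^2(I;H')$. We use two
textbook facts.

First, every $u\in W(I)$ belongs to $C(I;L^2(M,\omega))$, and $\norm u_0^2$ is
absolutely continuous with derivative $2\Bra{\partial_tu,u}$, where the bracket is
the pairing of $H'$ with $H$ \cite[Ch.~III, Lemma~1.2]{Temam}.

Second, for every $u_0\in L^2(M,\omega)$ there is exactly one $u\in W([0,1])$ such
that $u(0)=u_0$ and, for almost every $t$,
\begin{equation}\label{eq:weak}
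\Bra{\partial_tu,w}+\eps\int_Mg_t^{-1}(\dd u,\dd w)\,\omega=0
\qquad\text{for all }w\in H\,.
\end{equation}
This is Lions' theorem \cite[Thm.~10.9]{Brezis}, which applies because the metrics
$g_t$ are continuous in $t$ and uniformly equivalent. This $u$ is the solution of
\eqref{eq:heat}.

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Put $f\coloneqq\mathcal L^\eps v$ and $h(t)\coloneqq v(t,\cdot)-P_t^\eps u_0$. As $v$
vanishes near $\partial M$, we have $h\in W([\tau,1])$ for $0<\tau<1$, and
integrating $\Delta_tv$ by parts produces no boundary term. With \eqref{eq:weak},
this gives
\begin{equation}\label{eq:weakerror}
\Bra{\partial_th,w}+\eps\int_Mg_t^{-1}(\dd h,\dd w)\,\omega=\Bra{f,w}_0
\qquad\text{for all }w\in H\,.
\end{equation}
The choice $w=h$ yields
$\frac12\frac{\dd}{\dd t}\norm h_0^2\le\norm f_0\norm h_0$. Hence
$\frac{\dd}{\dd t}\bigl(\norm h_0^2+\eta^2\bigr)^{1/2}\le\norm f_0$ for every
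$\eta>0$. Integrate over $[\tau,1]$ and let $\eta,\tau\to0$, using that
$\norm{h(\tau)}_0\to0$.
\end{proof}

\section{The improved remainder}\label{sec:remainder}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
We first show that the conclusion of Lemma~\ref{lem:energy} also holds with $L^1$
norms. Let $\beta(s)\coloneqq(s^2+\eta^2)^{1/2}$, so that $\beta'(0)=0$,
$\abs{\beta'}\le1$ and $0\le\beta''\le1/\eta$. Then $w=\beta'(h)$ is admissible in
\eqref{eq:weakerror}, and
\[
\frac{\dd}{\dd t}\int_M\beta(h)\,\omega=\Bra{\partial_th,\beta'(h)}
=\Bra{f,\beta'(h)}_0-\eps\int_M\beta''(h)\abs{\dd h}_t^2\,\omega
\le\norm f_{L^1}\,.
\]
The first equality is clear for mollifications $h_k$ of $h$ in time. Its
integrated form passes to the limit because, on compact subintervals of $(0,1)$,
$h_k\to h$ in $C(L^2)$, $\partial_th_k\to\partial_th$ in $L^2(H')$, and
$\beta'(h_k)\to\beta'(h)$ weakly in $L^2(H)$. Integrating over $[\tau,1]$ and
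letting $\eta,\tau\to0$ gives $\norm{h(1)}_{L^1}\le\int_0^1\norm f_{L^1}\dd t$.

It follows that \eqref{eq:error} holds with $L^1$ norms. The function $\varphi$ is
a transverse coordinate near $\partial S$ and is bounded away from zero elsewhere,
so $\int_Me^{-\kappa\varphi^2/\eps}\,\omega=O(\sqrt\eps)$. Therefore
\begin{equation}\label{eq:l1}
\norm{P_1^\eps\one_S-F\left(\overline r/\sqrt\eps\right)}_{L^1}=O(\eps)\,.
\end{equation}
Together with \eqref{eq:content}, this gives the remainder $O(\eps)$ in
\eqref{eq:main}. By \eqref{eq:rbar}, $\overline r$ does not change when every $g_t$
is replaced by $\overline g$. So \eqref{eq:l1} also holds for
$\overline P_1^\eps$, and the triangle inequality finishes the proof.
\end{proof}

\end{document}
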